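\documentclass[final,1p,times]{elsarticle}
\usepackage{amssymb,amsmath}

\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\qed\medskip}

\begin{document}

\begin{frontmatter}
\title{Continuation of halo orbits to collision in Hill's problem and in the restricted three body problem with a small mass parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Computations have long indicated that the halo families of the libration points $L_2$ and $L_3$ in the Circular Restricted Three Body Problem end in a collision with the nearest primary. We prove this, in the sense of global bifurcation theory, for every sufficiently small mass parameter. In both cases a connected set of collision-free symmetric periodic orbits contains the small planar Lyapunov orbits, leaves the plane, and ends with almost rectilinear polar orbits that shrink to the primary.

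In Hill's problem the corresponding set accumulates on a vertical collision orbit. We determine how this connection breaks when the mass parameter becomes positive: the $L_2$ family takes the short polar orbits and the $L_1$ family takes the tall ones. The proofs do not use a computer.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Halo orbits of the Circular Restricted Three Body Problem (CR3BP) have been computed for more than fifty years \cite{FK,BB,H,GM,D}. They branch off the planar Lyapunov families of the collinear libration points. As they are continued they tilt, approach a primary and become almost rectilinear \cite{HB}. Numerically, the $L_2$ family then collapses onto the small primary and the $L_3$ family onto the large one, whereas the $L_1$ family moves away again. Recent computations in regularized coordinates \cite{AB,JKK,AJ} relate this behaviour to the vertical collision orbits of Hill's problem.

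Analytic work has dealt with the two ends of this picture separately. Near a libration point, halo orbits are found in truncated normal forms \cite{CCP,Lin}. Near a primary, Moser's averaging method singles out the vertical collision orbits of the Kepler problem \cite{Mo}. Belbruno, Frauenfelder and van Koert \cite{BFK} proved that, apart from exceptional energies, the vertical collision orbits of Hill's problem persist for small mass parameter $\mu$.

The strongest global results that we know are due to Walawska and Wilczak \cite{WW} and are computer-assisted. They proved that the halo bifurcation takes place for $\mu\in[9.5\cdot10^{-4},0.5]$. For the Sun--Jupiter and Earth--Moon masses they also validated the whole $L_1$ family and a long compact piece of the $L_2$ family. The continuation of the $L_2$ and $L_3$ families to collision is recorded there as a numerical observation, and regularization is suggested as a way to prove it. To our knowledge it has not been proved for any $\mu$, nor for Hill's problem.

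In this paper we join the two ends for all sufficiently small $\mu$. The results are the following.
\begin{itemize}
\item For every $\mu$, each primary has a \emph{polar family} of collision-free periodic orbits that shrink to it as their period tends to zero (Theorem~\ref{thm:polar}).
\item For small $\mu$, the planar Lyapunov family of $L_2$ and the polar family of the small primary lie in one connected set of nonconstant, collision-free, planar and halo orbits. The analogous set for $L_1$ reaches tall, almost rectilinear halo orbits. In Hill's problem the set accumulates on a vertical collision orbit (Theorem~\ref{thm:L2}).
\item For small $\mu$, a connected set of halo orbits bifurcates from the planar Lyapunov family of $L_3$ and contains the polar family of the large primary (Theorem~\ref{thm:L3}).
\end{itemize}
The threshold for $\mu$ is not explicit, and the connected sets are not shown to be single arcs. Remark~\ref{rem:limits} says precisely what is left open.

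The case of $L_3$ is a degenerate perturbation of the Kepler problem, which we treat by Poincar\'e's method together with a degree argument. The cases of $L_1$ and $L_2$ are harder, because their limit is Hill's problem, which has no small parameter. As in the global bifurcation theory of Rabinowitz \cite{R} and of Alexander and Yorke \cite{AY}, we count the ends of a branch. The main work is to exclude all ends but the expected ones. The key fact is that a halo orbit of Hill's problem cannot cross the plane $z=0$ on the $y$-axis. The side on which it crosses is therefore constant along a branch. This invariant extends to planar orbits, and it separates the $L_2$ family from the $L_1$ family and from the retrograde orbits. Its proof uses the quantities $x'-2y$ and $y'+2x$ familiar from Birkhoff's shooting argument \cite{B}.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:count} contains the counting principle and the construction of the polar family. Hill's problem is analysed in Section~\ref{sec:hill}, and the main theorems are stated and proved in Section~\ref{sec:main}. Two longer computations are placed at the end: \ref{app:large} treats large orbits of Hill's problem, and \ref{app:kepler} gives the signs of three integrals over Kepler ellipses.

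\section{Preliminaries}\label{sec:prelim}

\subsection{Equations of motion}

We use a rotating frame in which one primary, of mass $m\in(0,1)$, is at the origin and the other, of mass $M=1-m$, is at $-e_1=(-1,0,0)$. With $q=(x,y,z)$, $r=|q|$ and $\rho=|q+e_1|$, the equations are
\begin{equation}\label{eq:motion}
\begin{gathered}
x''-2y'+(A-1)x=F,\qquad y''+2x'+(A-1)y=0,\qquad z''+Az=0,\\
A=mr^{-3}+M\rho^{-3},\qquad F=M(1-\rho^{-3}).
\end{gathered}
\end{equation}
For $m=\mu$ the libration points next to the origin are $L_2$, where $x>0$, and $L_1$, where $x<0$. For $m=1-\mu$ the libration point with $x>0$ is $L_3$. The system has the symmetry $z\mapsto-z$ and the reversing symmetry $R\colon(x,y,z)(t)\mapsto(x,-y,z)(-t)$, with $\Fix(R)=\{y=x'=z'=0\}$.

The velocity relative to a non-rotating frame is $V=(x'-y,y'+x,z')$. The Kepler energy, the angular momentum and the Laplace vector are
\[
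E=\tfrac12|V|^2-\frac mr,\qquad N=q\times V,\qquad \Lambda=\Big(|V|^2-\frac mr\Big)q-(q\cdot V)V .
\]
The perturbing force is $P=\nabla\mathcal U=Fe_1-M\rho^{-3}q$, where $\mathcal U=M(\rho^{-1}+x-1)$. Differentiating in the non-rotating frame, we have
\begin{equation}\label{eq:gauss}
\begin{gathered}
N'=q\times P,\qquad \Lambda'=2(V\cdot P)q-(q\cdot P)V-(q\cdot V)P,\\
(q\cdot V)'=2E+m/r+q\cdot P .
\end{gathered}
\end{equation}
Subscripts $x,y,z$ denote components in the rotating frame. The energy $H=E-N_z-\mathcal U$ is conserved, and the Jacobi constant is $-2H$ up to an additive constant.

For small $m$ we put $\eps=m^{1/3}$ and measure lengths in units of $\eps$. In these \emph{Hill units} the central mass is $1$, and (\ref{eq:motion}) holds with
\[
A=r^{-3}+M\rho^{-3},\qquad F=M(1-\rho^{-3})/\eps,\qquad \rho^2=1+2\eps x+\eps^2r^2 .
\]
These functions are analytic at $\eps=0$, where we obtain Hill's problem:
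\[
A=1+a,\quad a=r^{-3},\qquad F=3x,\qquad P=3xe_1-q,\qquad 2H=|q'|^2-3x^2+z^2-2/r .
\]
Hill's problem has the extra symmetry $(x,y)\mapsto(-x,-y)$. With $w=y'+2x$, its solutions satisfy
\begin{equation}\label{eq:w}
w'=-ay,\qquad x''+Ax=2w,\qquad (x'-2y)'=(3-a)x .
\end{equation}

\subsection{Half-orbits and their arcs}

A \emph{half-orbit} is a collision-free solution on an interval $[0,\tau]$, $\tau>0$, with both ends in $\Fix(R)$. It extends to an $R$-symmetric orbit of period $2\tau$. We normalize half-orbits by $z(0)\ge0$ and topologize them by their initial data and $\tau$. Along a half-orbit let $Z_0$ and $Z_1$ be the solutions of $Z''+AZ=0$ with $Z_0(0)=Z_1(\tau)=1$ and $Z_0'(0)=Z_1'(\tau)=0$.

\begin{definition}
A time $t\in[0,\tau]$ is \emph{admissible} if $Z_0>0$ on $[0,t)$ and $Z_1>0$ on $(t,\tau]$. A half-orbit is \emph{simple} if the set $I$ of admissible times is not empty. A simple half-orbit is \emph{outer} if $x>0$ on $I$, and \emph{inner} if $x<0$ on $I$. A \emph{halo orbit} is a simple half-orbit that is not planar.
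\end{definition}

The set $I$ is a closed interval whose endpoints depend continuously on the orbit. A non-planar half-orbit is a halo orbit exactly when $z$ has a single zero $t_0$, and then $I=\{t_0\}$. Thus halo orbits are the $R$-symmetric periodic orbits that cross the plane of the primaries twice per period. We call $q(t_0)$ the \emph{node}.

The polar angle $\varphi$ of $(Z,-Z')$ satisfies $\varphi'=\sin^2\varphi+A\cos^2\varphi>0$. A half-orbit is simple if and only if $\varphi(0)=0$ gives $\varphi(\tau)\le\pi$. In particular, simple half-orbits satisfy
\begin{equation}\label{eq:period}
\tau\le\pi/\sqrt{\min A}.
\end{equation}

The involution $(\iota q)(t)=(x,-y,-z)(\tau-t)$ exchanges the two ends of a simple half-orbit and preserves the classes just defined. Its fixed points are called \emph{doubly symmetric}. When we say that a set contains an orbit, we mean that it contains $q$ or $\iota q$.

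An admissible time $t_*$ cuts a half-orbit into two \emph{arcs}: $q$ on $[0,t_*]$, and $\iota q$ on $[0,\tau-t_*]$. Each arc is a solution on an interval $[0,T]$ that starts in $\Fix(R)$, and its function $Z=Z_0$ is positive, decreasing and concave on $[0,T)$. Hence
\begin{equation}\label{eq:concave}
\int_0^tA\le\frac{|Z'(t)|}{Z(t)}\le\frac1{T-t}\qquad(0\le t<T).
\end{equation}
In Hill's problem $A>1$, so $T<\pi/2$.

The function $W=e^{it}(x+iy)$ satisfies $W''+AW=Fe^{it}$. On an arc we set
\[
\omega=\omega_1+i\omega_2=W/Z,\qquad K=K_1+iK_2=ZW'-Z'W .
\]
With $p=V_y(0)$, these satisfy
\begin{equation}\label{eq:K}
\omega'=K/Z^2,\qquad K'=ZFe^{it},\qquad \omega(0)=x(0),\qquad K(0)=ip .
\end{equation}
An arc is \emph{critical} if $Z(T)=0$. Both arcs of a halo orbit are critical. On a critical arc $Z\le|Z'(T)|(T-t)$, and therefore
\begin{equation}\label{eq:node}
K(T)=|Z'(T)|\,W(T),\qquad |K(T)-ip|\le\tfrac12T^2|Z'(T)|\max|F| .
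\end{equation}
Similarly, $zW'-z'W=e^{it}(N_y-iN_x)$ has derivative $zFe^{it}$. So any solution with $N_y(0)=N_y(\tau)=0$ satisfies
\begin{equation}\label{eq:torque}
N_x(\tau)\sin\tau=\int_0^\tau zF\cos t\,dt .
\end{equation}

\subsection{Collisions}\label{sec:collisions}

We use the following standard facts about regularization \cite{SS,Mo}. In the time $\int dt/r$, the flow extends through collisions with the origin, analytically in the initial data and the parameters. The functions $t$, $q$, $q\cdot V$, $N$ and $\Lambda$ remain analytic. If $m$ stays away from zero and the other primary is avoided, then sets on which $r$ and $H$ are bounded are relatively compact in the regularized phase space. At a collision time $t_c$ we have $N=0$, $r\sim c|t-t_c|^{2/3}$ and $|V|=O(|t-t_c|^{-1/3})$, and the solution leaves in the direction from which it came.

At a collision, the derivative of $q\cdot V$ in the regularized time is $m>0$. Passage through the pericentre is therefore an analytic section map near a collision solution. At such a pericentre, if $r\ne0$, the position is a positive multiple of $\Lambda$. It follows that the pericentre lies in $\Fix(R)$ if and only if
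\begin{equation}\label{eq:peri}
N_y=\Lambda_y=0 .
\end{equation}

We shall rescale sequences of half-orbits in several ways. In each case $r$, $m$, $P$, $\mathcal U$, $\tau$ and the rate of rotation stay bounded, while $\tau$ and $\max r$ stay away from zero. Under these conditions,
\begin{equation}\label{eq:energy}
H,\quad E\quad\text{and}\quad\int_0^\tau\frac mr\,dt\quad\text{are bounded.}
\end{equation}
Indeed, $|N|^2\le2mr+2Er^2$ gives $E-H=O(1+\sqrt{E_+})$. Evaluating this where $r$ is largest bounds $H$ from below. The identity $\int_0^\tau(2E+m/r+q\cdot P)\,dt=0$ bounds $H$ from above, and then it bounds the integral.

A \emph{vertical fall} is a solution of the Kepler problem or of Hill's problem that starts at rest on the positive $z$-axis and stops at its first collision.

\begin{lemma}\label{lem:near}
Suppose that half-orbits with bounded $\tau$ converge, after rescaling and in the regularized sense, to a vertical fall. Then they are eventually halo orbits with $N_x(\tau)\neq0$. They are outer if $N_x(\tau)>0$ and inner if $N_x(\tau)<0$.
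\end{lemma}
\begin{proof}
Eventually $q\cdot V<0$ on $(0,\tau)$, $\Lambda_z<0$ on $[0,\tau]$, and $z(0)>0>z(\tau)$. At a zero of $z$ we have $\Lambda_z=-(q\cdot V)z'$, so $z'<0$ there. Hence $z$ has exactly one zero.

Consider the arc that starts at the pericentre. Its length $T$ tends to zero and $r$ increases along it, so $|F|\le Cr(T)$. By (\ref{eq:node}), $|K(T)-ip|\le CT^2|K(T)|$ with $K(T)\ne0$. Thus $p\neq0$ and
\[
|Z'(T)|\,x(T)=\RE\big(e^{-iT}K(T)\big)=p\,\big(\sin T+O(T^2)\big).
\]
Finally, $N_x(\tau)=-z(\tau)p$ has the sign of $p$.
\end{proof}

\section{Continuation of symmetric periodic orbits: arbitrary masses}\label{sec:count}

\subsection{Counting the ends of a branch}

We first describe planar and halo orbits by a single equation. The unknowns are the values of $(x,y,x',y')$ at time $\tau/2$ and three numbers $\theta,s,\tau$. Write $s^\pm=\max(\pm s,0)$. We solve (\ref{eq:motion}) with $z=\sqrt{s^+}\,Z$, where $Z''+AZ=0$ and $(Z,-Z')(\tau/2)$ is the unit vector of angle $\varphi(\tau/2)=\pi/2+\theta$. Define $\Phi=(\Phi_0,\Phi_1)$ by
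\[
\Phi_0=\big(y(0),\,x'(0),\,\varphi(0)-s^-\big),\qquad \Phi_1=\big(y(\tau),\,x'(\tau),\,\varphi(\tau)-\pi+s^-\big).
\]
This is a continuous map from an open subset of $\mathbb R^7$ to $\mathbb R^6$, and it is smooth where $s\ne0$.

The zeros of $\Phi$ with $s>0$ are the halo orbits. Along a planar half-orbit, $\varphi(0)+\varphi(\tau)$ is an increasing function of $\varphi(0)$. It takes the value $\pi$ at some $\varphi(0)\geq0$ exactly when the half-orbit is simple. So $\Phi^{-1}(0)$ is homeomorphic to the set of all simple half-orbits. In these coordinates $\iota$ changes the signs of $y$, $x'$ and $\theta$, and $\Phi\circ\iota=(-\Phi_1,-\Phi_0)$.

Let $\cZ$ be a relatively open subset of the zero set of a continuous map from an open subset of $\mathbb R^{n+1}$ to $\mathbb R^n$. A \emph{ray} is a curve homeomorphic to $[0,1)$, closed in $\cZ$, near which the map is a smooth submersion. The map orients each ray either inwards or outwards. We say that a subset of $\cZ$ is \emph{of finite type} if it is the union of a compact set and finitely many disjoint rays. The next lemma is the usual degree argument \cite{R,AY}.

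\begin{lemma}\label{lem:balance}
A connected component of $\cZ$ that is of finite type has as many inward rays as outward rays.
\end{lemma}
\begin{proof}
Delete an open tail of each ray. What remains of the component is a compact component of a locally compact set, so it has a compact, relatively open neighbourhood in that set \cite{Wh}. Enclose this neighbourhood in a bounded domain that contains no other zeros and whose boundary meets the zero set only at the cut points, transversally. Approximate the map by a smooth one that has $0$ as a regular value and is unchanged near the cut points. Its zero set in the closed domain is a compact oriented $1$-manifold, whose boundary consists of the cut points.
\end{proof}

For a doubly symmetric halo orbit we have $t_0=\tau/2$. Vary $y$ and $x'$ at the node, keep the other initial data fixed, and define
\[
\Delta=\det\frac{\partial\big(y(t),x'(t),z'(t)\big)}{\partial\big(y(t_0),x'(t_0),t\big)}\bigg|_{t=\tau}.
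\]
We call a ray of $\Phi$ \emph{free} if it is disjoint from its image under $\iota$. We call it \emph{symmetric} if it consists of doubly symmetric halo orbits with $\Delta<0$.

\begin{lemma}\label{lem:pairs}
Let $\cZ\subset\Phi^{-1}(0)$ be relatively open and $\iota$-invariant. Let $\cC$ be a component of $\cZ$ of finite type, all of whose rays are free or symmetric. Then $\cC\cup\iota\cC$ has an even number of pairs of free rays exchanged by $\iota$.
\end{lemma}
\begin{proof}
The involution has determinant $-1$ both on $\mathbb R^7$ and on $\mathbb R^6$. So the two rays of a pair have the same orientation, and each pair contributes $\pm2$ to the signed count of rays. By Lemma~\ref{lem:balance}, it suffices to show that the symmetric rays contribute zero.

At a doubly symmetric orbit, $D\Phi$ splits into an even and an odd block. The even block is the derivative of $\Phi_1|_{\Fix(\iota)}$. The odd block is $\partial\Phi_1/\partial(y,x',\theta)$. Changing $\theta$ has the same effect as advancing time by the same amount, up to changes of $y$ and $x'$ at the node. Also, $\varphi(\tau)-\pi$ is to first order a positive multiple of $z'(\tau)$. Hence the determinant of the odd block has the sign of $\Delta$.

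This sign is the same on all symmetric rays. Their orientations therefore agree, up to one common sign, with those defined by $\Phi_1|_{\Fix(\iota)}$. Lemma~\ref{lem:balance}, applied to this restricted map, shows that they sum to zero.
\end{proof}

\subsection{The polar family}

In the regularized sense, orbits of the following kind are known from \cite{Mo,BFK}. We need uniformity in the masses, the absence of collisions, and the side on which the node lies.

\begin{theorem}\label{thm:polar}
There is $\tau_0>0$ such that for every $m\in(0,1)$ there is a curve of outer halo orbits parametrized by $\tau\in(0,\tau_0]$. As $\tau\to0$, these orbits shrink to the primary of mass $m$, while their Jacobi constant and their speed at the pericentre tend to infinity.
\end{theorem}
\begin{proof}
Measure time in units of $\delta$ and length in units of $\lambda=m^{1/3}\delta^{2/3}$. The central mass becomes $1$, the rate of rotation becomes $\delta$, and the perturbing force becomes
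\[
\delta^2M\big(\lambda^{-1}(1-\rho^{-3})e_1-\rho^{-3}q\big),\qquad \rho^2=1+2\lambda x+\lambda^2r^2 .
\]
We treat the small numbers $\delta,\lambda$ and the mass $M\in[0,1]$ as independent analytic parameters. Hill's problem is the case $\lambda=0$, $M=1$.

Start from $q=(x_0,0,1)$ and $V=(0,p,0)$, with $x_0$ and $p$ small. Up to the first pericentre, $N$ and $\Lambda$ change by $O(\delta^2)$ in the non-rotating frame. Meanwhile the frame turns through the angle $\delta T$, where $T$ is close to $\pi/\sqrt8$. So at the pericentre
\[
\delta^{-1}(N_y,\Lambda_y)=T\big(p,\ x_0((1+x_0^2)^{-1/2}-p^2)\big)+O(\delta).
\]
By the implicit function theorem, (\ref{eq:peri}) has a unique solution $(x_0,p)$ in a fixed neighbourhood of zero. This solution is nondegenerate and analytic in the parameters.

If $\delta=0$ or $\lambda=0$, uniqueness shows that the solution is the vertical fall. Hence $x=O(\delta\lambda)$ along the whole solution, and
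\[
1-\rho^{-3}=\lambda^2\big(\tfrac32r^2+O(\delta+\lambda)\big).
\]
For positive $\delta$, $\lambda$ and $M$, the right-hand side of (\ref{eq:torque}) is therefore positive. Thus $N_x(\tau)>0$ and there is no collision. By Lemma~\ref{lem:near}, the solution is an outer halo orbit.

For fixed $m$, the half-period $\tau=\delta T$ has positive derivative with respect to $\delta$ when $\delta$ is small. In the original units $\max r\sim\lambda$ and $H\sim-m/\lambda$, and $|V|^2\ge m/r$ at the pericentre. This gives the remaining claims.
\end{proof}

We call this curve the \emph{polar family} of the primary.

\section{Continuation of symmetric periodic orbits: Hill's problem}\label{sec:hill}

In this section we use Hill units, and $\eps=0$ unless stated otherwise.

\subsection{The side of an orbit}

If $a(t)$ is regarded as given, the equations for $(x,y)$ are linear. The first lemma concerns this linear system along an arc, or along a vertical fall with $Z=z/z(0)$. In both cases $T<\pi/2$.

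\begin{lemma}\label{lem:sign}
Let $W\not\equiv0$ be a bounded solution of (\ref{eq:K}) with $F=3x$. Assume that either $Z(T)>0$ and $x(T)=0$, or $Z(T)=0$ and $\RE(e^{-iT}K(T))=0$. Then $K(T)\neq0$ and, after replacing $W$ by $-W$ if necessary, $K_1<0<y$ on $(0,T)$.
\end{lemma}

On a critical arc, (\ref{eq:node}) shows that the second assumption also means $x(T)=0$.

\medskip
\begin{proof}
Put $X=\omega_1+\omega_2\tan t$ and $Y=\omega_2-\omega_1\tan t$, so that $(x,y)=Z\cos t\,(X,Y)$. Then
\[
K_1'=3Z^2X\cos^2t,\quad K_2'=3Z^2X\sin t\cos t,\quad \omega_2'=\frac{K_2}{Z^2},\quad X'=\frac{K_1+K_2\tan t}{Z^2}+\frac{\omega_2}{\cos^2t}.
\]
All coefficients are nonnegative. If $K_1,K_2,\omega_2,X$ are all nonnegative at some time $t<T$, then they remain so, and $X$ and $K_1$ become positive. This contradicts the assumption at $T$. The same applies to $-W$. At $t=0$ these four quantities are $0,p,0,x(0)$, so we may assume that $x(0)<0<p$.

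Then $K_1<0$ for small $t>0$. As long as this holds, $\omega_1$ is negative. Moreover $\kappa=K_2-K_1\tan t$ is at least $p$, because $\kappa'=-K_1/\cos^2t$. Hence
\[
Y'=\kappa/Z^2-\omega_1/\cos^2t>0,
\]
and so $Y>0$.

Suppose that $K_1$ has a first zero in $(0,T)$. At that time $X\ge0$, $K_2=\kappa>0$ and $\omega_2=(Y+X\tan t)\cos^2t>0$, which was excluded above. So $K_1<0<y$ on $(0,T)$, and $\kappa(T)>0$ gives $K(T)\ne0$.
\end{proof}

\begin{lemma}\label{lem:wall}
Suppose that a simple half-orbit has $x(t_*)=0$ for some $t_*\in I$. Then it is planar, $t_*$ is an interior point of $I$, and $x'(t_*)\ne0$. Consequently, a simple half-orbit with $x\geq0$ on $I$ is outer.
\end{lemma}
\begin{proof}
Since $z(t_*)=0$ and there is no collision, we have $y(t_*)\ne0$ and $0<t_*<\tau$. Apply the symmetry $(x,y)\mapsto(-x,-y)$ to one of the two arcs. We obtain arcs $\gamma_1$ and $\gamma_2$ of the same energy that end at the same point $(0,y_*,0)$, with $y_*>0$. Their final velocities $(x',y')$ are $(u,c)$ and $(u,-c)$, and we label the arcs so that $c\ge0$.

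By Lemma~\ref{lem:sign}, $y>0$ on both arcs for $t>0$. So $w$ is strictly decreasing on both. The function $j=Zx'-Z'x=Z^2(x/Z)'$ satisfies $j(0)=0$ and $j'=2Zw$.

\emph{The arc $\gamma_1$.} Here $w>c\geq0$ before the end, so $j>0$ on $(0,T]$. Since $j(T)=Z(T)u$, the arc is not critical and $u>0$. In particular, the orbit is planar. Also $x/Z$ increases to $0$, so $x<0$ on $[0,T)$.

It remains to show that $\gamma_2$ is not critical. Suppose that it is. We shall obtain opposite inequalities between the integrals of $a|x|$ over the two arcs.

\emph{First inequality.} On $\gamma_2$ we have $2\int Zw=j(T)=0$. So $w$ changes sign once, at some time $t_1$, and $c>0$. It follows that $j>0$ on $(0,T)$. Thus $x/Z$ increases to $u/Z'(T)<0$, and again $x<0$ on $[0,T)$. Both $Z$ and $w$ decrease, so $\int(Z-Z(t_1))w>0$. This gives $\int_{\gamma_2}w<0<\int_{\gamma_1}w$.

By (\ref{eq:w}), both arcs satisfy
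\[
\int w=y_*-2\int|x|,\qquad \int a|x|=u-2y_*+3\int|x| .
\]
Therefore
\begin{equation}\label{eq:first}
\int_{\gamma_2}a|x|\,dt>\int_{\gamma_1}a|x|\,dt .
\end{equation}

\emph{Second inequality.} Write $(x,y)=r(-\sin\psi,\cos\psi)$, so that each arc runs from $\psi=\pi/2$ to $\psi=0$. Put $n=yx'-xy'=-r^2\psi'$ and $\ell=n-r^2=-N_z$. As long as $n>0$, we can use $\psi$ as the independent variable, and
\begin{equation}\label{eq:polar}
\frac{d\ell}{d\psi}=\frac{3r^4\sin\psi\cos\psi}{\ell+r^2},\qquad \frac{dw}{d\psi}=\frac{\cos\psi}{n},\qquad a|x|\,|dt|=\frac{\sin\psi}{n}\,|d\psi| .
\end{equation}
On $\gamma_1$ the function $2x'-y$ vanishes at $t=0$ and has derivative $3w-2ax>0$. Hence
\begin{equation}\label{eq:half}
2\ell+r^2=2n-r^2=y(2x'-y)-x(2w-3x)>0\qquad\text{on }\gamma_1 .
\end{equation}

Follow both arcs backwards from $\psi=0$, marking their quantities by subscripts $1$ and $2$. Initially $r_1=r_2$, $\ell_1=\ell_2$ and $w_1-w_2=2c>0$. For small $\psi>0$ we have $r_2>r_1$. By (\ref{eq:half}), the function $r\mapsto r^4/(\ell_1+r^2)$ is increasing for $r\ge r_1$. So, as long as $r_2>r_1$, the comparison principle for the first equation in (\ref{eq:polar}) gives $\ell_2>\ell_1$. Then $n_2>n_1>0$, and the second equation gives $w_1-w_2\geq2c$.

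Suppose that the arcs meet again, for the first time at some $\psi>0$. They have the same speed there, and $dr_2/d\psi\le dr_1/d\psi$. This means $r_2'/n_2\ge r_1'/n_1$, and equality of the speeds gives $r_2'\ge r_1'$. Since $y'=r'\cos\psi+(n/r)\sin\psi$, we obtain $y_2'\geq y_1'$. Thus $w_2\ge w_1$, which is impossible.

Hence $n_2>n_1$ on $(0,\pi/2]$. The last formula in (\ref{eq:polar}) now contradicts (\ref{eq:first}).
\end{proof}

\subsection{Orbits close to collision}

\begin{lemma}\label{lem:compact}
Fix $\tau_0,D>0$. Consider a sequence of simple half-orbits with $\eps\geq0$, $\eps\to0$, $\tau\ge\tau_0$ and $\max r\le D$. Then a subsequence converges either to a simple half-orbit of Hill's problem or, after applying $\iota$ if necessary, to a vertical fall.
\end{lemma}
\begin{proof}
By (\ref{eq:period}), $\tau$ is bounded and $\max r$ stays away from zero. By (\ref{eq:energy}), a subsequence converges in the regularized sense. We may also assume that some admissible times converge to a time $t_*$. If the limit has no collision, it is a simple half-orbit.

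Suppose that it has a collision. The function $r^{-3}$ is not integrable at a collision, so (\ref{eq:concave}) shows that the only collision is at $t_*$. Consider a limit arc of length $T>0$. On it,
\[
\RE(\bar\omega K)=\RE(\bar WW')-\frac{Z'}{Z}|W|^2
\]
vanishes at $t=0$ and is $O((T-t)^{1/3})$ by (\ref{eq:concave}). Its derivative is $|K|^2/Z^2+3x^2$. Hence $K$ and $x$ vanish identically, and so does $W$. The arc is thus a vertical fall.

If both arcs had positive length, the limit would arrive from above and leave downwards. This is impossible in the regularized flow.
\end{proof}

The next lemma shows that a positive mass parameter removes the collision, whatever the height of the fall.

\begin{lemma}\label{lem:nocollision}
Start from $q=(x_0,0,h)$, $V=(0,p,0)$, where $h>0$, and evaluate $(N_x,N_y,\Lambda_y)$ at the first pericentre. The derivative of this vector with respect to $(x_0,p,\eps)$ is invertible at $x_0=p=\eps=0$.
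\end{lemma}
\begin{proof}
On the $z$-axis we have $\partial_\eps F=\frac32z^2$ at $\eps=0$. So a variation in which $\eps$ changes at the rate $k$ gives a bounded solution $W$ of (\ref{eq:K}) along the fall, with $F=3x+\frac32kz^2$. In the non-rotating frame, the horizontal parts of $N$ and $\Lambda$ vary by $ihK$ and $-hz'K-\omega/h$, respectively.

Suppose that the variation lies in the kernel. Then $K(T)=0$, so $K=O((T-t)^{5/3})$ and $z'K\to0$. Therefore $\omega(T)$ exists, and $e^{-iT}\omega(T)$ is real.

The variations with $k=0$ form a two-dimensional space. Choose a nonzero one, $\tilde W$, with $\RE(e^{-iT}\tilde K(T))=0$. The function $\RE(\bar\omega\tilde K-\bar K\tilde\omega)$ vanishes at both ends, and its derivative is $-\frac32kz^2\tilde x$. Hence $k\int Z^2\tilde x=0$. On the other hand,
\[
3\int_0^TZ^2\tilde x\,dt=\int_0^T\frac{Z}{\cos t}\,\tilde K_1'\,dt=-\int_0^T\Big(\frac Z{\cos t}\Big)'\tilde K_1\,dt .
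\]
The function $Z/\cos t$ is strictly decreasing because $A>1$, and $\tilde K_1$ has constant sign by Lemma~\ref{lem:sign}. So the integral is not zero, and $k=0$. Since $K(T)=0$, Lemma~\ref{lem:sign} now gives $W\equiv0$.
\end{proof}

\subsection{Short orbits and large orbits}

\begin{lemma}\label{lem:short}
If $\tau$ is small enough, the only outer half-orbit is the equilibrium $L_2$.
\end{lemma}
\begin{proof}
Take a sequence of nonconstant outer half-orbits with $\tau\to0$. Measure time in units of $\tau$ and length in units of $d=\max r$. The rate of rotation becomes $\tau$, the perturbing force becomes $O(\tau^2)$, and the central mass becomes $\tau^2/d^3$. By (\ref{eq:period}) we may assume that this mass has a finite limit $m_*$, and (\ref{eq:energy}) applies. There are three cases.

\emph{Case 1: $m_*=0$.} The function $E$ is constant up to $o(1)$, and it is at least $-o(1)$ where $r=1$. Also $\int(2E+m/r)\,dt\to0$. Hence $E\to0$, $\int m/r\to0$ and $\int|V|^2\to0$, so the rescaled orbits converge to a point of the positive $x$-axis.

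In the original units $\tau^2\max A\to0$, so $Z_0$ has no zero and the orbits are planar. The identity $\int(3-a)x\,dt=0$ shows that they converge to $L_2$. Their velocities tend to zero, because $x'$ and $y'$ both have zeros. But a nonconstant periodic orbit of a vector field with Lipschitz constant $C$ has period at least $2\pi/C$ \cite{Y}. This is a contradiction.

\emph{Case 2: $m_*>0$ and the limit has no collision.} The limit is half of a Kepler ellipse that is symmetric about the plane $y=0$. Along it, $Z_0$ and $Z_1$ are multiples of the coordinate along the axis of symmetry. They vanish together at a point of the $y$-axis other than the origin.

So each endpoint of $I$ is the end of a critical arc, whose original length $T$ is comparable to $\tau$. The real part of (\ref{eq:node}) gives, in units of $d$,
\[
x(T)=y(T)\tan T+O(\tau^2).
\]
The values $y(T)$ on these two arcs have opposite nonzero limits, since $\iota$ reverses $y$. Hence $x$ changes sign on $I$, a contradiction.

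\emph{Case 3: $m_*>0$ and the limit is rectilinear.} We have $\Lambda_y=0$ at both ends, and $\Lambda$ changes by $O(\tau^2)$ in the non-rotating frame. So $\Lambda_x(0)\sin\tau=O(\tau^2)$, and the limit lies on the $z$-axis. As in Lemma~\ref{lem:compact}, it is a single vertical fall up to $\iota$. By the uniqueness in the proof of Theorem~\ref{thm:polar}, the orbits are eventually vertical falls themselves. This is impossible, since they are collision-free.
\end{proof}

\begin{lemma}\label{lem:large}
There is $D_0$ such that every outer half-orbit with $\max r\geq D_0$ is a doubly symmetric halo orbit with $\Delta<0$, at which $\Phi$ is a submersion. The maximum of $r$ on such an orbit is attained only at the two ends, and it is nondegenerate.
\end{lemma}

The proof is given in \ref{app:large}. By symmetry, the results of this section about outer orbits also hold for inner ones, with $L_1$ in place of $L_2$.

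\section{Halo families in the Circular Restricted Three Body Problem}\label{sec:main}

\subsection{The families of $L_1$ and $L_2$}

In the next theorem, distances are measured from the small primary. In parts 2 and 3 the unit is the distance between the primaries.

\begin{theorem}\label{thm:L2}
There are arbitrarily large numbers $D$, and for each of them constants $\mu_0,C>0$, such that the following holds.
\begin{enumerate}
\item In Hill's problem, a connected set of nonconstant outer half-orbits with $\max r<D$ contains the small planar Lyapunov orbits of $L_2$ and a sequence of halo orbits that converges to a vertical fall.
\item For $0<\mu<\mu_0$ there is a connected set $\cC_2$ of nonconstant outer half-orbits with $\max r<D\mu^{1/3}$ and with the following properties.
\begin{enumerate}
\item It contains the small planar Lyapunov orbits of $L_2$ and the polar family of the small primary.
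\item Halo orbits of $\cC_2$ bifurcate from the planar continuation of the Lyapunov family in $\cC_2$.
\item A connected set of halo orbits in $\cC_2$ contains the polar family and accumulates on a planar orbit of $\cC_2$.
\end{enumerate}
\item For $0<\mu<\mu_0$ there is a connected set $\cC_1$ of nonconstant inner half-orbits that contains the small planar Lyapunov orbits of $L_1$ and a halo orbit with $\max r=D\mu^{1/3}$ and $\min r\le C\mu$.
\end{enumerate}
\end{theorem}

By connectedness, $\min r$ takes on $\cC_2$ every value strictly between $0$ and the distance of $L_2$. Likewise $2\tau$ takes every positive value below the limiting Lyapunov period, and the Jacobi constant takes every value above that of $L_2$.

\medskip
\begin{proof}
We use Hill units, with $\eps=\mu^{1/3}$. Decrease $\tau_0$ so that $\tau_0<1$ and Lemma~\ref{lem:short} holds for $\tau\le\tau_0$. Choose a large $D>D_0$ with two properties.
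\begin{itemize}
\item $D$ is a regular value of $r(0)$ on the one-dimensional manifold of orbits in Lemma~\ref{lem:large}.
\item The matrix $\partial(N_y,\Lambda_y)/\partial(x_0,p)$ is invertible at the vertical fall of height $D$.
\end{itemize}
The first holds for almost every $D$ by Sard's theorem. The second fails only on a discrete set, because the determinant is analytic in the height and is nonzero for small heights by the proof of Theorem~\ref{thm:polar}.

\emph{Step 1: compactness.} We claim that for small $\eps>0$ the outer half-orbits with $\tau\ge\tau_0$ and $\max r\le D$ form a compact set, and so do the inner ones. By (\ref{eq:period}) and (\ref{eq:energy}), compactness of the outer set could fail in only two ways.

First, a sequence could converge to a simple half-orbit with $\min_Ix=0$. Suppose that such orbits exist for arbitrarily small $\eps$, and apply Lemma~\ref{lem:compact} to them. A collision-free limit contradicts Lemma~\ref{lem:wall}, and a vertical fall contradicts Lemma~\ref{lem:near}.

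Second, a sequence could converge to a solution with a collision. If $\eps$ is small, Lemma~\ref{lem:compact} shows that this solution is, up to $\iota$, close to a vertical fall whose height lies in a fixed compact interval. At its end $N=0$ and $\Lambda_y=0$. By Lemma~\ref{lem:nocollision} and the inverse function theorem, this forces $\eps=0$. The claim follows, the inner case being identical.

\emph{Step 2: the ends.} Let $\cZ^+$ and $\cZ^-$ be the sets of nonconstant outer and inner half-orbits with $\tau>\tau_0$ and $\max r<D$. They are relatively open in $\Phi^{-1}(0)$ and $\iota$-invariant. By Step 1, the closure of either set is compact. It adds only equilibria, orbits with $\tau=\tau_0$, and orbits with $\max r=D$. We treat these in turn.

\emph{(i) Equilibria.} At $L_1$ and $L_2$, the planar linearization has eigenvalues $\pm i\nu_p$ and $\pm\nu_h$, and the vertical frequency is $\nu_v=\sqrt A$. For $\eps=0$ we have $\nu_p^2=2\sqrt7-1$ and $\nu_v=2$. So $\nu_v<\nu_p<2\nu_v$ for small $\eps$. The equilibrium is simple for $\tau\le\pi/\nu_v$, and nonconstant simple half-orbits can approach it only when $\tau\to\pi/\nu_p$ or $\tau\to\pi/\nu_v$.

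At $\pi/\nu_p$ we have a bifurcation from a simple eigenvalue \cite{CR}. It gives one pair of free rays, which are the planar Lyapunov orbits started from either crossing of the $x$-axis.

At $\pi/\nu_v$ the derivative of $\Phi$ with respect to all variables except $s$ is invertible. So the nearby zeros form a curve parametrized by $s$, and by uniqueness they are doubly symmetric. For $s\le0$ they are equilibria, and for $s>0$ they are the vertical Lyapunov orbits.

To find the sign of $\Delta$ on these orbits, divide its last row by $\sqrt s$ and let $s\to0$. The matrix becomes block triangular, with a positive last diagonal entry. In the planar linearization, $(y,x')$ solves a system $(y,x')''=B\,(y,x')$, where $B$ has eigenvalues $-\nu_p^2$ and $\nu_h^2$. For the variations that define $\Delta$, the initial derivative of $(y,x')$ is zero. So $\Delta$ has the sign of
\[
\cos\frac{\pi\nu_p}{2\nu_v}\,\cosh\frac{\pi\nu_h}{2\nu_v}<0 ,
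\]
and the vertical Lyapunov orbits form a symmetric ray.

\emph{(ii) Orbits with $\tau=\tau_0$.} By Lemmas~\ref{lem:wall}, \ref{lem:compact} and~\ref{lem:short}, such an orbit is close to the equilibrium or to the vertical fall of duration $\tau_0$. There is only one such fall, since the duration increases with the height. In the first case the orbit is the equilibrium, which is nondegenerate at $\tau_0$. In the second case it belongs to the polar family. By Theorem~\ref{thm:polar}, this gives one pair of free rays in $\cZ^+$ and none in $\cZ^-$.

\emph{(iii) Orbits with $\max r=D$.} Such an orbit is close either to one of finitely many orbits from Lemma~\ref{lem:large}, or to the vertical fall of height $D$. By the choice of $D$ and the implicit function theorem, the first alternative gives finitely many symmetric rays.

The second alternative gives exactly one pair of free rays, parametrized by the height. We call it the \emph{tall pair}. Its orbits are collision-free by Lemma~\ref{lem:nocollision}. By Lemma~\ref{lem:near}, the pair lies in exactly one of $\cZ^+$ and $\cZ^-$. Along it $N(\tau)=O(\eps)$, so $\min r=O(\eps^2)$. This is $O(\mu)$ in the original units.

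Thus $\cZ^+$, $\cZ^-$ and their components are of finite type, and all their rays are free or symmetric.

\emph{Step 3: the count.} The only free pairs in $\cZ^-$ are the Lyapunov pair of $L_1$ and possibly the tall pair. By Lemma~\ref{lem:pairs}, the component of a Lyapunov ray contains a tall ray. Adding the endpoint of that ray proves part 3.

In particular, the tall pair is inner. So the only free pairs in $\cZ^+$ are the Lyapunov pair of $L_2$ and the polar pair. By Lemma~\ref{lem:pairs} again, one component contains a Lyapunov ray and a polar ray. Its union with the polar family is the set $\cC_2$, and 2(a) follows.

For 2(b), consider the component of the planar part of $\cC_2$ that contains the Lyapunov ray. Suppose that halo orbits of $\cC_2$ do not accumulate on it. Then the separation argument in Lemma~\ref{lem:balance} encloses it in an open and closed subset of $\cC_2$ that consists of planar orbits. This contradicts 2(a).

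For 2(c), consider the component of the polar ray in $\cZ^+\cap\{s>0\}$. If it does not accumulate on a planar orbit of $\cZ^+$, then it is closed in $\cZ^+$. It is then of finite type with only one free pair, contrary to Lemma~\ref{lem:pairs}.

Finally, let $\eps=0$ and consider the component of a Lyapunov ray in $\cZ^+$. Suppose that $\min r$ stays away from zero on it. Then Lemma~\ref{lem:wall} and Step 2 show that it is of finite type with only one free pair, which is again impossible. So $\min r\to0$ along a sequence in this component. Lemmas~\ref{lem:compact} and~\ref{lem:near} give part 1.
\end{proof}

\subsection{The family of $L_3$}

Now $M=\mu$ is small and we use the original units. Let $|b|<1$, $|c|<1$ and $e=\sqrt{1-b^2}$. Start at the apocentre of an osculating ellipse with semi-major axis $a_0$:
\[
q=a_0(1+e)\big(c,0,\sqrt{1-c^2}\big),\qquad V=\sqrt{m/a_0}\;\frac b{1+e}\,e_2 .
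\]
Let $\tau$ be the time of the first pericentre. For $M=0$ we have $\tau=\pi a_0^{3/2}$. So, for small $M$ and on compact sets of ellipses that avoid the other primary, we may use $\tau$ as a coordinate instead of $a_0$.

Integrating (\ref{eq:gauss}), we find at the pericentre
\[
N_y=\sqrt{1-c^2}\,\big(\sqrt{ma_0}\;b\sin\tau-Mg_1\big),\qquad \Lambda_y=mec\sin\tau-Mg_2 .
\]
Here $g_1$ and $g_2$ are analytic functions of $(b,c,\tau,M)$. They extend continuously to $c=1$, because $\xi=z/\sqrt{1-c^2}$ does. Conditions (\ref{eq:peri}) become
\begin{equation}\label{eq:L3}
\sqrt{ma_0}\;b\sin\tau=Mg_1,\qquad mec\sin\tau=Mg_2 .
\end{equation}
Put $f=1-\rho^{-3}$. The next lemma is proved in \ref{app:kepler}.

\begin{lemma}\label{lem:kepler}
Let $M=0$, $\tau=\pi$ and $b,c\in[0,1]$. Then $\rho>0$ along the ellipse, and for $b<1$ we have $g_1=\int_0^\pi\xi f\cos t\,dt$. Moreover:
\begin{enumerate}
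\item $g_1>0$ if $b=0$;
\item $g_2>0$ if $c=0$ and $b<1$;
\item there is $b_1\in(0,1)$ such that $bg_2-ecg_1>0$ for $b=b_1$ and all $c\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:L3}
For all sufficiently small $\mu>0$ there is a connected set $\cC_3$ of halo orbits, none of them doubly symmetric, with the following properties.
\begin{enumerate}
\item It contains the polar family of the large primary.
\item It accumulates on a nonconstant planar orbit of period $2\pi+O(\mu)$, which lies on the analytic arc of planar Lyapunov orbits issuing from $L_3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider the box
\[
\mathcal B=\{0\le b\le b_1,\quad 0\le c\le1,\quad |\tau-\pi|\le\beta\}.
\]
By Lemma~\ref{lem:kepler} and continuity, we can fix a small $\beta>0$ so that the following holds for all small $M$. On the face $b=0$, both $g_1$ and $\int_0^\tau\xi f\cos t\,dt$ are positive. On the face $c=0$, $g_2$ is positive. On the face $b=b_1$, $\sqrt{ma_0}\,bg_2-mecg_1$ is positive. All these bounds are uniform in $M$. In particular, (\ref{eq:L3}) has no solution on these three faces when $M>0$ is small.

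\emph{Step 1: from the primary to the box.} For $\tau\in[\tau_0,\pi-\beta]$, the implicit function theorem gives a unique small solution $(b,c)=O(M)$ of (\ref{eq:L3}). By uniqueness, this curve continues the polar family. Near $b=c=0$ in $\mathcal B$ both $g_1$ and $g_2$ are positive. So $b,c>0$ at $\tau=\pi-\beta$, and the curve enters $\mathcal B$ there.

\emph{Step 2: across the box.} Every solution on the faces $\tau=\pi\pm\beta$ has $(b,c)=O(M)$. On the lower face it is the solution just found. On the upper face there is none, because the two sides of (\ref{eq:L3}) have different signs.

Consider the component of solutions in the interior of $\mathcal B$ that contains the entering ray. By Lemma~\ref{lem:balance}, it cannot be the union of this ray and a compact set. So its closure meets the only remaining face, $c=1$. Let $\cC_3$ be the union of this component, the curve of Step 1 and the polar family.

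\emph{Step 3: the solutions are halo orbits.} A collision would give $N(\tau)=0$. This implies $b=O(M)$ and, by (\ref{eq:torque}), $\int_0^\tau\xi f\cos t\,dt=0$. In $\mathcal B$ this is excluded by the choice of $\beta$. On the curve of Step 1, the integral tends as $M\to0$ to
\[
\int_0^\tau r\big(1-(1+r^2)^{-3/2}\big)\cos t\,dt ,
\]
taken along a vertical fall. This is positive, because the factor in front of $\cos t$ is positive and decreasing and $\tau<\pi$. So there are no collisions.

Next, $\Lambda_z/\sqrt{1-c^2}=-me+O(M)<0$ on $[0,\tau]$, and $q\cdot V<0$ on $(0,\tau)$. As in Lemma~\ref{lem:near}, $z$ has exactly one zero. Since $r(0)>r(\tau)$, the orbits are not doubly symmetric.

\emph{Step 4: the planar end.} A solution with $c=1$ satisfies $\sqrt{ma_0}\,bg_2=meg_1$. So $b$ stays away from zero, uniformly in $M$, and then $\tau=\pi+O(M)$. This solution is therefore a planar half-orbit close to a Kepler ellipse with $a_0=1$, whose eccentricity lies in a fixed compact subset of $(0,1)$. It remains to show that all such half-orbits belong to the Lyapunov family.

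Let $x_L$ be the abscissa of $L_3$. Start a planar solution in $\Fix(R)$ with $x(0)=x_L+k$ and $y'(0)=k\gamma$. The equations
\[
y(\tau)/k=0,\qquad x'(\tau)/k=0
\]
are analytic in $(k,\gamma,\tau,M)$, also at $k=0$. For $M=0$ they are solved by the ellipses with $a_0=1$ and $e=k\in[0,1)$.

These solutions are nondegenerate in $(\gamma,\tau)$. For $k>0$, the equations are locally equivalent to $\tau=\pi a_0^{3/2}$ and $\sin\tau=0$, and $\partial a_0/\partial\gamma\ne0$. For $k=0$, put $c_1=2\gamma+4$. The two left-hand sides are then $-\frac32c_1\tau-2(1-c_1)\sin\tau$ and $-(1-c_1)\sin\tau$. Their Jacobian with respect to $(c_1,\tau)$ at $(0,\pi)$ is $-3\pi/2$.

Hence, for any $k_1<1$ and all small $M$, the nearby solutions with $0\le k\le k_1$ form one analytic arc that starts at $L_3$. This arc is the planar Lyapunov family. If $k_1$ is close to $1$, it contains the planar end of $\cC_3$.
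\end{proof}

\begin{remark}\label{rem:limits}
The theorems fall short of the full numerical picture in three respects.
\begin{enumerate}
\item The bounds on $\mu$ come from compactness, so we do not claim that they include the Sun--Jupiter or Earth--Moon values.
\item The sets $\cC_1,\cC_2,\cC_3$ are connected, but we have not shown that they are arcs.
\item In Theorem~\ref{thm:L2}, we have not excluded that the connected sets contain further arcs of planar orbits, or that they meet the doubly symmetric vertical family. In particular, the planar orbits in 2(b) and 2(c) are not shown to coincide. The last of these three limitations does not affect Theorem~\ref{thm:L3}.
\end{enumerate}
\end{remark}

\appendix

\section{Large orbits of Hill's problem}\label{app:large}

We prove Lemma~\ref{lem:large}. Take a sequence of outer half-orbits with $d=\max r\to\infty$. It suffices to show that a subsequence has the stated properties, so we pass to subsequences freely. We may assume that $\tau$ converges and that some admissible times converge to $t_*$. Call an arc \emph{long} if its length has a positive limit. By Lemma~\ref{lem:short}, at least one arc is long. Write $\zeta=x+iy$.

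The \emph{free system} is Hill's system with $a=0$. Its solutions that start in $\Fix(R)$ are
\begin{equation}\label{eq:free}
x=c_1+c_2\cos t,\qquad y=-\tfrac32c_1t-2c_2\sin t,\qquad z=c_3\cos t .
\end{equation}
On $(0,\pi/2]$ we have $4\sin t>3t\cos t$. So $\zeta$ has no zero there unless $c_1=c_2=0$.

\medskip
\emph{Step 1: an impossible profile.} The following three conditions cannot hold together:
\begin{itemize}
\item $\tau\to\pi$ and $\bar a=\int_0^\tau a\,dt\to0$;
\item $a\,dt/\bar a$ converges to a measure $\sigma$ that is symmetric about $\pi/2$ and has no mass at $0$ or $\pi$;
\item for suitable $\alpha>0$, $(x,y)/\alpha$ converges uniformly to $c_2(\cos t,-2\sin t)$, with $c_2\ne0$.
\end{itemize}
Suppose that they do. By (\ref{eq:w}), $\int w=2\int x=\frac23\int ax=o(\alpha\bar a)$. So $w/(\alpha\bar a)$ converges, boundedly and almost everywhere, to a function $\hat w$ of mean zero with $d\hat w=2c_2\sin t\,d\sigma$. This function is monotone, odd about $\pi/2$, and nonzero.

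Also $Z_0\to\cos t$ and $Z_1\to-\cos t$, so both endpoints of $I$ are ends of critical arcs. On a critical arc, $|Z'(T)|\,x(T)=2\int Zw$. For our two arcs, the integrals $\int Zw/(\alpha\bar a)$ tend to
\[
\int_0^{\pi/2}\hat w\cos t\,dt\qquad\text{and}\qquad\int_{\pi/2}^\pi\hat w\,|\cos t|\,dt .
\]
These limits are opposite and nonzero. So $x$ changes sign on $I$, a contradiction.

\medskip
\emph{Step 2: the orbits are almost vertical.} By (\ref{eq:energy}), $q/d$ is bounded in $H^1$, so we may assume that it converges uniformly.

Consider a long arc and a compact interval that stops short of its end. There $\int a$ is bounded by (\ref{eq:concave}). Since $a\to0$ wherever $|q|/d$ stays away from zero, it follows that $\int a|q|/d\to0$. Hence $q/d$ converges on this interval in $C^1$, and the limit has the form (\ref{eq:free}).

Suppose that the limit does not vanish at $t_*$. Then it solves the free system on the whole interval, with both ends in $\Fix(R)$. This gives $c_1=0$ and $c_2\sin\tau=c_3\sin\tau=0$. So in the limit $\tau=\pi$, $t_*=\pi/2$ and $c_2\ne0$. The limit then has no zero, and its modulus is symmetric about $\pi/2$. This contradicts Step 1.

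Hence the limit vanishes at $t_*$, and $c_1=c_2=c_3\cos T=0$ on each long arc. On at least one of them $c_3=1$ and $T=\pi/2$, so the orbits are halo orbits and $2H/d^2\to1$. Since $2H\le|q'|^2+z^2$, a second long arc cannot have $c_3=0$. Its energy then gives $c_3=1$ as well.

Let $\alpha$ be the largest value of $|x(0)|+|p|$ on the long arcs. Then $0<\alpha=o(d)$. On an arc, the solution of $Z''+AZ=0$ with value $0$ and slope $1$ at time $t_1$ lies between $0$ and $t-t_1$ for $t\ge t_1$. Variation of constants and Gronwall's inequality therefore give $|W|+|K|\le C\alpha$ on the long arcs.

On each long arc, $\zeta/\alpha$ converges on $[0,\pi/2)$ to a planar solution $\hat\zeta$ of the form (\ref{eq:free}), and at least one of these limits is nonzero. Put $v=|z'(t_0)|$. Passing to the limit in $K(T)=ip+3\int Zxe^{it}dt$ and using (\ref{eq:node}), we obtain
\begin{equation}\label{eq:limitnode}
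\frac{v\,\zeta(T)}{d\alpha}\longrightarrow\hat\zeta(\pi/2).
\end{equation}

\medskip
\emph{Step 3: both arcs are long.} In Hill's problem, $(q\cdot V)'=2H+2N_z+1/r+6x^2-2r^2$ and $N_z'=-3xy$. So $u=q\cdot V=rr'$ satisfies
\[
u''+(a+4)u=6x(2x'-y).
\]
It follows that $(u'y-uy')'=2u(x'-2y)+6xy(2x'-y)$. Integrating by parts and using (\ref{eq:w}), we find that every half-orbit satisfies
\begin{equation}\label{eq:J}
\int_0^\tau x\,\big(r^{-1}-3r^2+12yx'-6y^2\big)\,dt=0 .
\end{equation}

Suppose that one arc is not long. On it $r=o(d)$ and $2E/d^2\to1$, so $u'>0$ and $r$ is increasing. Thus $r\le r(t_0)\le C\alpha$ on this arc. The real part of (\ref{eq:node}) then gives $x(t_0)/r(t_0)\to0$. By (\ref{eq:limitnode}), the long arc has $\hat x=c_2\cos t$ with $c_2\ne0$.

We also have $\int|yx'|=O(\alpha d)=o(d^2)$ and
\[
d^{-2}\int\frac{dt}r=-d^{-2}\int(2E+q\cdot P)\,dt\longrightarrow\int_0^{\pi/2}(\cos^2t-\sin^2t)\,dt=0 .
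\]
Dividing (\ref{eq:J}) by $\alpha d^2$ therefore gives $c_2\int_0^{\pi/2}\cos^3t\,dt=0$, a contradiction.

So both arcs are long. By (\ref{eq:limitnode}), their limits $\hat\zeta$ end at conjugate points $X\pm iY\ne0$.

\medskip
\emph{Step 4: the passage through the node.} At the ends of the half-orbit, $\Lambda_z=z|V|^2-z/r$. Hence
\[
\Lambda_z(\tau)-\Lambda_z(0)=2+o(1)+O(d\alpha^2).
\]
On the other hand, (\ref{eq:gauss}) gives $\Lambda_z'=5xN_y+yN_x+3x^2z'$. The bound on $K$ gives $N_x,N_y=O(d\alpha)$, so the total change of $\Lambda_z$ is $O(d\alpha^2)$. Therefore $d\alpha^2\ge c>0$.

Put $r_0=r(t_0)\le C\alpha$. By (\ref{eq:limitnode}), $vr_0\geq cd\alpha$, and the energy gives $|q'|^2\le2d^2+2/r$. Together these yield $d^2\alpha^2\le C(d^2r_0^2+r_0)$. Since $d^2\alpha\to\infty$, we conclude that $r_0\ge c\alpha$. The energy now gives $v\le d(1+o(1))$. As $v=\max|z'|$, it follows that $v/d\to1$.

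The speed is at most $2d$ as long as $r\geq r_0/2$, and concavity gives $|z|\ge cd|t-t_0|$. Hence
\[
r\ge c\,(r_0+d|t-t_0|).
\]
So $\int a$ is bounded, and $\zeta/\alpha$ is uniformly Lipschitz. On the time scale $r_0/d$, the motion near the node becomes uniform and vertical. By dominated convergence, $\frac12dr_0^2\,a\,dt$ tends to the unit mass at $\pi/2$, and half of this mass comes from each side of $t_0$.

Let $k=\lim2/(dr_0^2)<\infty$. The velocity of the limit of $(x,y)/\alpha$ jumps by $-k(X,Y)$ at $\pi/2$. By (\ref{eq:free}), its values before and after the jump are
\[
\Big(\frac Y2+\frac{3\pi X}8,\,-\frac{3X}2\Big)\qquad\text{and}\qquad\Big(\frac Y2-\frac{3\pi X}8,\,-\frac{3X}2\Big).
\]
So $kY=0$ and $(k-3\pi/4)X=0$. If $k=0$, then $X=0$ and we are in the situation excluded by Step 1. Thus $k=3\pi/4$ and $Y=0$. Since the orbits are outer,
\begin{equation}\label{eq:data}
\sqrt v\,(x,y,x',y')(t_0)\longrightarrow\big(X_*,0,0,-\tfrac32X_*\big),\qquad X_*=\sqrt{8/(3\pi)} .
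\end{equation}

\medskip
\emph{Step 5: uniqueness and the sign of $\Delta$.} Fix a large $v$ and shoot from the node. Measure $x$ and $y$ in units of $v^{-1/2}$, and $z$ in units of $v$. With $\delta=v^{-3/2}$, the equations keep their form, but
\[
a=\delta^2\big(z^2+\delta^2(x^2+y^2)\big)^{-3/2}.
\]
Let the planar data $(X,Y,X',Y')$ at the node range over a small complex neighbourhood of the limit in (\ref{eq:data}). On a small fixed interval around the node, use $z$ as the independent variable. There $\int|a|\,|dz|\le C$ and $\int|az|\,|dz|=O(\delta)$, so the solutions are uniformly bounded holomorphic functions of the data.

As $\delta\to0$, the forward solution converges to the free solution whose initial planar velocity has been changed by $-(X,Y)/(X^2+Y^2)$. The backward solution behaves symmetrically. By Cauchy's estimates, the derivatives with respect to the data converge too.

We must solve the six equations $y=x'=z'=0$ at the two ends. The unknowns are the four data and the lengths of the two arcs. In the limit, the equations $z'=0$ fix both lengths at $\pi/2$, nondegenerately and independently of the data. Put
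\[
U=X'-\frac X{X^2+Y^2},\qquad w=Y'+2X-\frac Y{X^2+Y^2}.
\]
At the forward end, the limit solution has
\[
y=Y+\Big(4-\frac{3\pi}2\Big)w-2X-2U,\qquad x'=2w-X .
\]
The equations commute with $\iota$, so their linearization at (\ref{eq:data}) splits into an even and an odd block. The determinants of these blocks are
\[
\det\frac{\partial(y,x')}{\partial(X,Y')}=-\frac4{X_*^2}-\frac{3\pi}2,\qquad \det\frac{\partial(y,x')}{\partial(Y,X')}=-\frac4{X_*^2}.
\]

Both are nonzero. So for every large $v$ there is exactly one solution in a fixed neighbourhood of the limit, and it is nondegenerate. By uniqueness it is doubly symmetric, and $\Phi$ is a submersion there. The second determinant is negative and $z''(\tau)>0$, so $\Delta<0$. Our orbits eventually lie in this neighbourhood. Finally, $r/d\to|\cos t|$ uniformly, and in $C^2$ near the ends, which gives the statement about the maximum of $r$. \qed

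\section{Integrals over Kepler ellipses}\label{app:kepler}

We prove Lemma~\ref{lem:kepler}. In the non-rotating frame the ellipse is $q=\xi\,(c,0,\sqrt{1-c^2})+\eta e_2$. In terms of an eccentric anomaly $u\in[0,\pi]$,
\begin{gather*}
\xi=\cos u+e,\qquad \eta=b\sin u,\qquad r=1+e\cos u,\qquad t=u+e\sin u,\\
x=c\,\xi\cos t+\eta\sin t,\qquad \rho^2=1+2x+r^2 .
\end{gather*}
If $\rho=0$, then $r=1$ and $x=-1$. For $e=0$ we have $x\ge0$. For $e>0$, the equation $r=1$ gives $\xi=e$ and $t=\pi/2+e$, so $x\ge-e\sin e>-1$. Hence $\rho>0$.

Put $\Psi(e,c)=\int_0^\pi(\rho^{-1}+x)\,dt$. At time $\pi$ the rotating $y$-axis points along $-e_2$. So (\ref{eq:gauss}) gives
\[
g_1=\int_0^\pi\xi f\cos t\,dt=\partial_c\Psi,\qquad g_2=\int_0^\pi\nabla(\rho^{-1}+x)\cdot\big(2\eta V-\eta'q-rr'e_2\big)\,dt .
\]
The last vector has components $-b(1+\sin^2u/r)$ and $\xi\sin u/r$ along the two axes of the ellipse. It equals $-b\,\partial_eq$, the derivative being taken at fixed $t$. Thus $g_2=-b\,\partial_e\Psi$ for $b>0$.

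\medskip
\emph{Part 1.} For $b=0$ we have $\xi=r$ and $x=cr\cos t$. Compare a time $t<\pi/2$ with the time $\pi-t$. At the first of them, both $r$ and $\rho$ are larger and $f$ is positive. So $rf$ is larger there, and $g_1=\int rf\cos t\,dt>0$.

\medskip
\emph{Part 2.} For $c=0$ we have $x=b\sin u\sin t\ge0$, $f\geq0$ and
\[
g_2=\int_0^\pi\xi\,\big(f\sin u\sin t+b\,r\rho^{-3}\big)\,du .
\]
This is positive for $b=0$, since then $\xi=r$. For $0<b<1$ it equals $b\int\xi\,G(x,r)\,du$, where $G=b^{-2}fx+r\rho^{-3}$.

Let $0<u<\pi/2$, and mark the values at $u$ and at $\pi-u$ by $+$ and $-$. Then
\[
x_+\ge x_-,\qquad r_-<1<r_+<2,\qquad \xi_+>|\xi_-|,\qquad \xi_+/r_+>|\xi_-|/r_- .
\]
The first inequality follows from $\sin(u+e\sin u)\ge\sin(u-e\sin u)$, and the last from $\eta_+=\eta_-$. For $r\ge1$ and $x\ge0$,
\[
\partial_xG\ge f-3r\rho^{-5}\ge1-2^{-3/2}-3\cdot2^{-5/2}>0 .
\]
Hence $G(x_+,r_+)\ge G(x_-,r_+)$. It therefore suffices to show that $\xi_+G(x_-,r_+)>|\xi_-|\,G(x_-,r_-)$.

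For the first term of $G$, the required inequality holds weakly because $f$ increases with $r$. For the second term, put $k=1+2x_-\ge1$ and $\chi(r)=r^2(k+r^2)^{-3/2}$. The function $\chi$ increases up to $r=\sqrt{2k}$ and then decreases. Moreover $\chi(2)\ge\chi(1)$, because $16(k+1)^3\ge(k+4)^3$. So $\chi(r_+)\ge\chi(1)\geq\chi(r_-)$. Multiplying by $\xi_+/r_+>|\xi_-|/r_-$ completes the proof of part 2.

\medskip
\emph{Part 3.} Write $S=\sin t$, $C=\cos t$ and $\gamma=1-c$. Expanding Kepler's equation gives
\begin{align*}
x&=c+\gamma S^2+eC(c-\gamma S^2)+e^2\big(\tfrac32\gamma S^2C^2-S^2\big)+O(e^3),\\
\tfrac12r^2&=\tfrac12+eC+e^2\big(\tfrac12C^2+S^2\big)+O(e^3).
\end{align*}
The terms of first order are odd about $\pi/2$. So $\Psi=\Psi_0(c)+e^2\Psi_2(c)+O(e^3)$, and
\[
bg_2-ecg_1=e\,(-2\Psi_2-c\Psi_0')+O(e^2).
\]
With $\rho_0^2=2(1+c+\gamma S^2)$, the expansions give
\begin{multline*}
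-2\Psi_2-c\Psi_0'=\int_0^\pi\big(2S^2-3\gamma S^2C^2-cC^2\big)\,dt\\
+\int_0^\pi\frac{C^2}{\rho_0^3}\Big(3\gamma S^2+1+c-\frac{3(1+c-\gamma S^2)^2}{\rho_0^2}\Big)\,dt .
\end{multline*}
The first integral equals $\pi(\frac12+\frac\gamma8)$. In the second, $0\le1+c-\gamma S^2\le1+c$ and $\rho_0^2\geq2(1+c)$. So the bracket is at least $-\frac12(1+c)$, and the integral is at least $-2^{-7/2}\pi$. The sum is positive, uniformly in $c\in[0,1]$. Part 3 therefore holds for every $b_1<1$ close enough to $1$. \qed

\end{document}
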